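\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\prox}{prox}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[Inertial dynamics and FISTA with closed-loop damping]{Inertial dynamics and FISTA algorithms with closed-loop damping. Fast rates, convergence and perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a convex $C^1$ function which attains its minimum on a Hilbert space. We analyze the long-time behaviour of
\[
\ddot x(t)+\gamma(\|\dot x(t)\|)\,\dot x(t)+\nabla\Phi(x(t))=g(t),
\]
where the friction coefficient is a nondecreasing function of the current speed and $g$ is a small error term. We prove that the trajectories converge weakly to minimizers, whatever $\Phi$, if and only if $\int_0^1dv/\gamma(v)<+\infty$. For $\gamma(v)=rv^{p-2}$ with $2<p<3$, this extends to every Hilbert space a convergence theorem known in dimension one, and the values converge at the rate $o(t^{1-p})$. For quadratic drag, $p=3$, we obtain Nesterov's rate
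\[
\Phi(x(t))-\min\Phi\le \frac{C}{t^2}
\]
when $\Phi$ is coercive, and the rate $O((\ln t)^3/t^2)$ in general. The same rates and convergence properties hold for FISTA with the momentum coefficient $1/(1+r\|x_k-x_{k-1}\|^{p-2})$, which involves neither the iteration number nor the optimal value. This provides the closed-loop counterpart of Nesterov's method asked for by Attouch, Bo\c t and Csetnek.
\end{abstract}

\maketitle

\section{Introduction}

We work in a real Hilbert space $\HH$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The function $\Phi:\HH\to\mathbb R$ is convex and of class $C^1$, and the set $S=\argmin\Phi$ is not empty. Our subject is the system with Closed-Loop Damping
\[
\mathrm{(CLD)}_{\gamma,g}\qquad \ddot x(t)+\gamma(\|\dot x(t)\|)\,\dot x(t)+\nabla\Phi(x(t))=g(t),\qquad t\ge0 .
\]
The perturbation $g$ is continuous. The law $\gamma:[0,+\infty[\,\to[0,+\infty[$ is continuous and nondecreasing, and it is positive and $C^1$ on $]0,+\infty[$. The model case is $\gamma(v)=rv^{p-2}$, with $r>0$ and $p\ge2$. Two functions govern the analysis:
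\[
\varphi(v)=v\gamma(v),\qquad G(v)=\int_0^v\frac{d\xi}{\gamma(\xi)}\in[0,+\infty].
\]
The first is the intensity of the friction force. The second is the stopping distance of a free particle launched at speed $v$.

Theorems \ref{T:conv} and \ref{T:nonconv} show that the condition $G(1)<+\infty$ is necessary and sufficient for the weak convergence of all trajectories, for all $\Phi$. Theorem \ref{T:rate} gives the rate $O(\varphi(1/t))$ for the values, and Proposition \ref{P:lower} shows that this is the exact worst-case order. When $g=0$, the results read as follows.
\begin{center}
\medskip
\begin{tabular}{lll}
$\gamma(v)$ & $\Phi(x(t))-\min\Phi$ & trajectories\\ \hline
$rv^{p-2}$, $2\le p<3$ & $o(t^{1-p})$ & converge weakly\\
$v|\ln v|^{1+\varepsilon}$ near $0$, $\varepsilon>0$ & $o((\ln t)^{1+\varepsilon}/t^2)$ & converge weakly\\
$rv$, $\Phi$ coercive & $O(1/t^2)$ & may diverge\\
$rv$, any $\Phi$ & $O((\ln t)^3/t^2)$ & may diverge
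\end{tabular}
\medskip
\end{center}

For constant friction, weak convergence is due to Alvarez \cite{Al}. Su, Boyd and Cand\`es \cite{SBC} showed that the open-loop coefficient $\alpha/t$, $\alpha\ge3$, models Nesterov's method \cite{Ne} and yields the rate $O(1/t^2)$. Attouch and Chbani \cite{AC} proved that this rate, and the weak convergence for $\alpha>3$, persist when $\int^\infty t\|g(t)\|dt<+\infty$; see also \cite{ACPR}. Convergence in the critical case $\alpha=3$ was obtained in \cite{JR,BFN}, and it can fail for $\alpha<3$ \cite{Mo}.

Less is known when the friction depends on the speed and vanishes with it. For scalar equations, Haraux \cite{Ha} found the threshold $p=3$: bounded solutions converge below it, and may oscillate forever at it (see also \cite{HJ}). For analytic potentials, Chergui \cite{Ch} proved convergence of bounded solutions when $p-2$ is small in terms of the {\L}ojasiewicz exponent. Attouch, Bo\c t and Csetnek \cite{ABC} studied closed-loop damping systematically as a tool for optimization. They obtained rates under strong convexity or Kurdyka--{\L}ojasiewicz assumptions, examined the threshold $p=3$ in dimension one, and left open the construction of a closed-loop version of Nesterov's method. To our knowledge, convergence for $2<p<3$ and a general convex $\Phi$ has remained open in every dimension larger than one.

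The closest result on acceleration is due to Maier, Castera and Ochs \cite{MCO}. They take the square root of the mechanical energy as friction coefficient, which requires the knowledge of $\min\Phi$, and prove the rate $o(t^{-2+\varepsilon})$ for every $\varepsilon>0$. The last three lines of the table improve on this rate without using $\min\Phi$. In \cite{LJ,ABN} the feedback also rescales the gradient, which is a different mechanism. Finally, if $\ddot x$ is deleted from our model system, one finds the rescaled gradient flow, whose rate $O(t^{1-p})$ was proved by Wibisono, Wilson and Jordan \cite{WWJ}.

Our method comes from the perturbation analysis of \cite{AC}. There, the energy is made monotone by adding a tail integral of the error. The remaining error terms are linear in the distance to an anchor point, so that a Gronwall--Bellman argument bounds this distance. One then integrates the positive part of the derivative of the squared distance, and applies Opial's lemma. We follow this scheme. The difficulty is that the friction coefficient has no a priori lower bound, since it vanishes whenever the particle stops. We compare it with its value at a decreasing reference speed determined by the energy, and we replace the linear integrating factor of \cite{AC} by a truncated stopping distance. As in \cite{AC}, the proofs carry over to a forward-backward algorithm, which is treated in Section \ref{S:algo}.

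\section{Fast decay of the values}

A trajectory is a $C^2$ solution of $\mathrm{(CLD)}_{\gamma,g}$ on $[0,+\infty[$. For the model laws, and for $\nabla\Phi$ Lipschitz continuous on bounded sets, existence and uniqueness follow from the Cauchy--Lipschitz theorem and the energy estimate below; see \cite{ABC} for more general laws. Our estimates use no Lipschitz constant of $\nabla\Phi$. We write
\[
v(t)=\|\dot x(t)\|,\qquad E(t)=\tfrac12v(t)^2+\Phi(x(t))-\min\Phi .
\]
The function $\varphi$ is an increasing bijection of $[0,+\infty[$, and $\varphi(Kv)\ge K\varphi(v)$ for $K\ge1$. A \emph{gauge} of $g$ is a nonincreasing $C^1$ function $\sigma\ge0$ such that
\[
2\|g(t)\|\le\varphi(\sigma(t))\quad\text{for all }t\ge0,\qquad\int_0^\infty\sigma\varphi(\sigma)\,dt<+\infty .
\]
We shall often use the following inequality, which is checked by distinguishing $v\le\zeta$ from $v>\zeta$:
\begin{equation}\label{split}
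v^2\le\zeta^2+\frac{\gamma(v)v^2}{\gamma(\zeta)}\qquad(v\ge0,\ \zeta>0).
\end{equation}

\subsection{Energy and anchor estimates}

\begin{proposition}\label{P:energy}
Let $x$ be a trajectory and $\sigma$ a gauge of $g$.

\emph{a)} The function $W(t)=E(t)+\frac12\int_t^\infty\sigma\varphi(\sigma)$ satisfies
\begin{equation}\label{energy}
\dot W\le-\tfrac12\gamma(v)v^2 .
\end{equation}

\emph{b)} Let $Z$ be either $S$ or a single point of $\HH$, and let $\Phi_Z$ be the value of $\Phi$ on $Z$. Set $\rho=\dist(x,Z)$ and $h=\rho^2/2$. Then $\dot h$ is locally Lipschitz continuous, $|\dot h|\le\rho v$, and almost everywhere
\begin{equation}\label{anchor}
\ddot h+\gamma(v)\dot h+\Phi(x)-\Phi_Z\le v^2+\tfrac12\rho\,\varphi(\sigma).
\end{equation}
\end{proposition}

\begin{proof}
We have $\dot E=-\gamma(v)v^2+\langle g,\dot x\rangle$. Since $\varphi$ is increasing, $2\|g\|v\le\varphi(\sigma)v\le\varphi(v)v+\varphi(\sigma)\sigma$. This gives a).

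Let $P$ be the projection onto $Z$ and $e=x-Px$, so that $\dot h=\langle e,\dot x\rangle$. The map $I-P$ is nonexpansive, hence $e$ is locally Lipschitz continuous and $\|\dot e\|\le v$ almost everywhere. Therefore
\[
\ddot h\le v^2+\langle e,\ddot x\rangle=v^2-\gamma(v)\dot h-\langle e,\nabla\Phi(x)\rangle+\langle e,g\rangle .
\]
Convexity gives $\langle e,\nabla\Phi(x)\rangle\ge\Phi(x)-\Phi_Z$, and b) follows.
\end{proof}

The next estimate uses the multiplier technique which is classical for nonlinearly damped wave equations; see for instance \cite{HZ}.

\begin{lemma}\label{L:double}
Let $Z$ be $S$ or a point of $S$. Let $t,\zeta>0$, and suppose that $\rho\le R$ on $[t,2t]$. Then
\begin{equation}\label{double}
W(2t)\le\frac1t\Big(\frac{4R}{\zeta}+\frac{3}{\gamma(\zeta)}\Big)W(t)+\gamma(\zeta)J+\frac32\zeta^2+\frac{R\zeta}{t}+\delta,
\end{equation}
where
\[
J=\min\Big\{R\zeta,\ \frac1t\int_t^{2t}|\dot h|\Big\},\qquad
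\delta=\frac R2\varphi(\sigma(t))+\frac12\int_t^\infty\sigma\varphi(\sigma).
\]
\end{lemma}

\begin{proof}
By \eqref{anchor}, on $[t,2t]$ we have
\[
W(2t)\le W\le-\ddot h+\gamma(v)|\dot h|+\tfrac32v^2+\delta .
\]
We integrate over this interval. The first term contributes at most
\[
2R\sqrt{2W(t)}\le R\zeta+\frac{2R}{\zeta}W(t).
\]
For the second, distinguishing $v\le\zeta$ from $v>\zeta$, we get
\[
\gamma(v)|\dot h|\le\gamma(\zeta)\min\{R\zeta,|\dot h|\}+\frac R\zeta\gamma(v)v^2 .
\]
For the third we use \eqref{split}. Finally, $\int_t^{2t}\gamma(v)v^2\le2W(t)$ by \eqref{energy}. Adding these bounds and dividing by $t$ gives \eqref{double}.
\end{proof}

\subsection{The rate of convergence}

We consider the laws which are at least as strong as quadratic drag, in the following sense:
\[
\mathrm{(H)}\qquad \gamma(v)/v\ \text{ is nonincreasing on some interval }]0,v_0].
\]
This covers the model laws with $2\le p\le3$, for which $\varphi(1/t)=rt^{1-p}$.

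\begin{theorem}\label{T:rate}
Assume $\mathrm{(H)}$ and $\|g(t)\|=O(\varphi(1/t))$. Let $x$ be a trajectory such that $R=\sup_t\dist(x(t),S)$ is finite, which is always the case if $\Phi$ is coercive. Then
\[
\Phi(x(t))-\min\Phi+\tfrac12\|\dot x(t)\|^2=O(\varphi(1/t)).
\]
For $\gamma(v)=rv$ and $g=0$, there is an absolute constant $C$ such that
\begin{equation}\label{explicit}
\Phi(x(t))-\min\Phi+\tfrac12\|\dot x(t)\|^2\le C\,\frac{(1+rR)^3}{r^2t^2}\qquad\text{for all }t>0 .
\end{equation}
\end{theorem}

\begin{proof}
For $c$ large enough, $\sigma(t)=c/(1+t)$ is a gauge, and $\int_t^\infty\sigma\varphi(\sigma)\le c\,\varphi(\sigma(t))$. Since $\Phi(x(t))\le\min\Phi+W(0)$, the trajectory is bounded when $\Phi$ is coercive.

Set $c_0=\gamma(v_0)/v_0$. By (H), for $K\ge1$ and $0<Kv\le v_0$,
\begin{equation}\label{Hcons}
\gamma(v)\ge c_0v,\qquad\gamma(Kv)\le K\gamma(v).
\end{equation}
Apply Lemma \ref{L:double} with $Z=S$ and $\zeta=K/t$, where $K=\max\{1,64R,48/c_0\}$. For large $t$, the coefficient of $W(t)$ is at most $1/8$. By \eqref{Hcons}, all the other terms are $O(\varphi(1/t))$, and $\varphi(1/t)\le4\varphi(1/(2t))$. Hence $N(t)=W(t)/\varphi(1/t)$ satisfies
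\begin{equation}\label{iter}
N(2t)\le\tfrac12N(t)+O(1).
\end{equation}
As $N$ is continuous, it is bounded on $[1,+\infty[$. This is the first claim.

Now let $\gamma(v)=rv$, and take $\zeta=(32R+24/r)/t$. The coefficient of $W(t)$ in \eqref{double} equals $1/8$. So $M(t)=t^2W(t)$ satisfies, for all $t>0$ and with an absolute constant $C'$,
\begin{equation}\label{quad}
M(2t)\le\tfrac12M(t)+C'r^{-2}(1+rR)^3+4t^2\delta .
\end{equation}
When $g=0$ we may take $\sigma=0$, so that $\delta=0$ and $W=E$. Iterating \eqref{quad} along $t/2,t/4,\dots$ gives \eqref{explicit}.
\end{proof}

\section{Convergence of the trajectories}

In this section the gauge is integrable and positive. Positivity is no restriction, since we may add $e^{-t}$ to $\sigma$. We set $u^+=\max\{u,0\}$ and $u\vee s=\max\{u,s\}$.

\subsection{Statement and preliminary results}

\begin{theorem}\label{T:conv}
Suppose that $G(1)<+\infty$ and that $g$ has an integrable gauge $\sigma$. Every trajectory of $\mathrm{(CLD)}_{\gamma,g}$ has the following properties.

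\emph{a)} (stability) For all $z\in S$ and $t\ge a\ge0$,
\[
\|x(t)-z\|\le\|x(a)-z\|+30\Lambda_a,\qquad
\Lambda_a=G\big(\sqrt{2W(a)}+2\sigma(a)\big)+\int_a^\infty\sigma .
\]

\emph{b)} (weak convergence) $E(t)\to0$, and $x(t)$ converges weakly to a point of $S$.

\emph{c)} (improved rate) If $\mathrm{(H)}$ holds, then $E(t)=o(\varphi(1/t))$.
\end{theorem}

\begin{remark}
For $\gamma(v)=rv^{p-2}$ with $2\le p<3$, the assumptions hold as soon as $\|g(t)\|=O(t^{-\nu})$ with $\nu>p-1$. This exponent is sharp: for $\Phi=0$, the unbounded function $\ln(1+t)$ is a trajectory with $g(t)=O(t^{1-p})$.
\end{remark}

We use Opial's lemma \cite{Op} in the following form, together with its analogue for sequences.

\begin{lemma}\label{L:Opial}
Let $x:[0,+\infty[\,\to\HH$. If $\|x(t)-z\|$ has a finite limit for each $z$ in a nonempty set $S$, and if all weak sequential cluster points of $x(t)$ as $t\to+\infty$ lie in $S$, then $x(t)$ converges weakly to a point of $S$.
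\end{lemma}

For $s>0$ and $u\ge0$, define the truncated stopping distance and an auxiliary weight by
\[
G_s(u)=\int_0^u\frac{d\xi}{\gamma(\xi\vee s)},\qquad q(s)=\frac{\varphi'(s)}{\gamma(s)^2}.
\]
They are finite whether or not $G$ is.

\begin{lemma}\label{L:G}
\emph{i)} The function $(u,s)\mapsto G_s(u)$ is $C^1$. It is increasing and concave in $u$, and
\[
\partial_uG_s(u)=\frac1{\gamma(u\vee s)},\qquad0\le-\partial_sG_s(u)\le q(s).
\]

\emph{ii)} If $0<s\le u$, then $u/\gamma(u)\le G_s(u)\le G(u)$ and $\int_s^uq\le2G_s(u)$.

\emph{iii)} If $0\le u\le v$, then $\gamma(v)u+\varphi(s)\ge\gamma(u\vee s)u$.
\end{lemma}

\begin{proof}
We have $-\partial_sG_s(u)=\min\{u,s\}\gamma'(s)/\gamma(s)^2$ and $s\gamma'(s)\le\varphi'(s)$, which gives i). The first two inequalities of ii) follow from the monotonicity of $\gamma$. For the third, integrate the identity $q(\xi)=2/\gamma(\xi)-(\xi/\gamma(\xi))'$ and use $G_s(u)=s/\gamma(s)+\int_s^ud\xi/\gamma(\xi)$. In iii), the first term on the left suffices when $u\ge s$, and the second when $u<s$.
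\end{proof}

The following estimate is the core of the proof. It assumes neither that $G$ is finite nor that $\sigma$ is integrable.

\begin{proposition}\label{P:key}
Let $\sigma$ be a positive gauge. Let $0\le a<T$, and let $z\in\HH$ satisfy $\Phi(z)\le\Phi(x(T))$. Set $h=\frac12\|x-z\|^2$ and
\[
\bar v=\sqrt{2W(a)}+2\sigma(a),\qquad\Lambda=G_{\sigma(T)}(\bar v)+\int_a^T\sigma .
\]
If $R\ge2\Lambda$ and $\|x-z\|\le R$ on $[a,T]$, then
\begin{equation}\label{key1}
\int_a^T(\dot h)^+\le15R\Lambda .
\end{equation}
Moreover, in all cases,
\begin{equation}\label{key2}
\max_{[a,T]}\|x-z\|\le\|x(a)-z\|+30\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. The reference speed.} On $[a,T]$, put
\[
V(t)=\tfrac12v(t)^2+\Phi(x(t))-\Phi(z)+\tfrac12\int_t^T\sigma\varphi(\sigma).
\]
This function differs from $W$ by a constant, $V\le W$, and $V(T)\ge0$. So it is nonincreasing and nonnegative. Define $s(t)$ by
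\begin{equation}\label{defs}
\varphi(s)=\frac{V}{2R}+\varphi(\sigma).
\end{equation}
Then $s$ is $C^1$ and nonincreasing, and $s\ge\sigma$.

By Lemma \ref{L:G} ii), $R\ge2\bar v/\gamma(\bar v)$. Hence $R\varphi(\bar v)\ge2\bar v^2\ge4V(a)$. We also have $\varphi(\sigma(a))\le\varphi(\bar v)/2$. Thus $s(a)\le\bar v$. Using the same lemma again, we obtain $s/\gamma(s)\le G_{\sigma(T)}(\bar v)\le R/2$. In summary,
\begin{equation}\label{sprop}
\sigma\le s\le\bar v,\qquad\tfrac32s^2\le R\varphi(s).
\end{equation}

\textbf{Step 2. A first-order inequality.} Since $\int_t^T\sigma\varphi(\sigma)\le\Lambda\varphi(\sigma(t))\le\frac R2\varphi(\sigma(t))$, formulas \eqref{anchor} and \eqref{defs} give
\[
\ddot h+\gamma(v)\dot h\le\tfrac32v^2-V+R\varphi(\sigma)=\tfrac32v^2-2R\varphi(s)+3R\varphi(\sigma).
\]
By \eqref{energy} and \eqref{defs}, $\gamma(v)v^2\le-2\dot V\le-4R\varphi'(s)\dot s$. Therefore \eqref{split} with $\zeta=s$, and \eqref{sprop}, yield
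\[
\tfrac32v^2\le R\varphi(s)-6R\,\frac{\varphi'(s)\dot s}{\gamma(s)} .
\]
Set $u=\dot h/R$, so that $|u|\le v$. We have shown that
\[
\dot u+\gamma(v)u+\varphi(s)\le f,\qquad f:=-6\,\frac{\varphi'(s)\dot s}{\gamma(s)}+3\varphi(\sigma)\ge0 .
\]
By Lemma \ref{L:G} iii), it follows that $\dot u+\gamma(u\vee s)u\le f$ wherever $u>0$.

\textbf{Step 3. Integration.} Divide the last inequality by $\gamma(u\vee s)$ and use Lemma \ref{L:G} i). Since $\varphi(\sigma)/\gamma(s)\le\sigma$, we get
\[
\frac{d}{dt}G_s(u^+)+u^+\le\frac{f}{\gamma(s)}-q(s)\dot s\le-7q(s)\dot s+3\sigma
\]
wherever $u>0$. This also holds almost everywhere on $\{u\le0\}$, where the locally Lipschitz function $G_s(u^+)$ vanishes. As $|u(a)|\le\bar v$, integration and Lemma \ref{L:G} ii) give
\[
\int_a^Tu^+\le G_{\sigma(T)}(\bar v)+7\int_{\sigma(T)}^{\bar v}q+3\int_a^T\sigma\le15\Lambda .
\]
This is \eqref{key1}.

\textbf{Step 4. The Gronwall--Bellman argument.} Take $R=\max_{[a,T]}\|x-z\|$. If $R<2\Lambda$, then \eqref{key2} is clear. Otherwise \eqref{key1} gives $R^2\le\|x(a)-z\|^2+30R\Lambda$, which implies \eqref{key2}.
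\end{proof}

\subsection{Proof of Theorem \ref{T:conv}}

For every $T>a$, the quantity $\Lambda$ of Proposition \ref{P:key} is at most $\Lambda_a$. So a) follows from \eqref{key2}. In particular, the trajectory is bounded.

Fix $z\in S$, and let $R\ge2\Lambda_0$ be a bound for $\|x(t)-z\|$. In Lemma \ref{L:double} with $Z=\{z\}$, keep $\zeta$ fixed and let $t\to+\infty$. Since $\sigma(t)\to0$, we obtain $\lim W\le R\varphi(\zeta)+\frac32\zeta^2$. As $\zeta$ is arbitrary, $W(t)\to0$. Hence $E(t)\to0$ and $\Lambda_a\to0$. Then a) shows that
\[
\limsup_{t\to+\infty}\|x(t)-z\|\le\liminf_{a\to+\infty}\|x(a)-z\| .
\]
By weak lower semicontinuity of $\Phi$, all weak cluster points of $x(t)$ belong to $S$. Lemma \ref{L:Opial} gives b).

To prove c), note that $(\dot h)^+$ is integrable on $[0,+\infty[$ by \eqref{key1}. Since $h\ge0$, so is $|\dot h|$. Choose $\zeta=K/t$ as in the proof of Theorem \ref{T:rate}. We claim that the last four terms of \eqref{double} are now $o(\varphi(1/t))$. Indeed:
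\begin{itemize}
\item $\gamma(\zeta)J\le K\varphi(1/t)\int_t^{2t}|\dot h|$ for large $t$, by \eqref{Hcons};
\item $t^{-2}\le G(1/t)\varphi(1/t)$, and $G(1/t)\to0$;
\item $t\sigma(t)\to0$ because $\sigma$ is nonincreasing and integrable, so that for large $t$ we have $\delta\le C\varphi(\sigma(t))\le Ct\sigma(t)\varphi(1/t)$.
\end{itemize}
Thus \eqref{iter} holds with $o(1)$ in place of $O(1)$, and $N(t)\to0$. \qed

\subsection{Cases of strong convergence}

The two situations considered in \cite{AC} for the friction $\alpha/t$ can be handled directly with Proposition \ref{P:key}.

\begin{theorem}
Under the assumptions of Theorem \ref{T:conv}, suppose that $\Phi$ is even, or that $S$ has nonempty interior. Then every trajectory converges strongly.
\end{theorem}

\begin{proof}
We check the Cauchy criterion. All limits are taken as $a\to+\infty$, uniformly in $T>a$.

Suppose that $\Phi$ is even. Then $0\in S$, so $\|x(t)\|$ has a limit $\ell$. Applying \eqref{key2} with $z=-x(T)$, we get $\|x(a)+x(T)\|\ge2\|x(T)\|-30\Lambda_a$, and the right-hand side tends to $2\ell$. The parallelogram identity then gives $\|x(a)-x(T)\|\to0$.

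Suppose that $S$ contains the closed ball of centre $\bar z$ and radius $\eta>0$. Let $e$ be a unit vector with $\langle e,x(T)-x(a)\rangle=\|x(T)-x(a)\|$, and set $z=\bar z-\eta e$. Then
\[
2\eta\|x(T)-x(a)\|=\big(\|x(T)-z\|^2-\|x(a)-z\|^2\big)+\big(\|x(a)-\bar z\|^2-\|x(T)-\bar z\|^2\big).
\]
The first bracket is at most $C\Lambda_a$ by Theorem \ref{T:conv} a). The second tends to $0$.
\end{proof}

\section{The case $G=+\infty$}

We first show that the condition of Theorem \ref{T:conv} is necessary, even for coercive functions. The example is the one with a flat bottom used for quadratic drag in \cite{Ha,HJ}.

\begin{theorem}\label{T:nonconv}
Suppose that $G(1)=+\infty$ and $\HH\neq\{0\}$. Let $\Phi(x)=\frac12((\|x\|-1)^+)^2$ and $g=0$. Then $\mathrm{(CLD)}_{\gamma,0}$ has a trajectory which does not converge weakly.
\end{theorem}

\begin{proof}
Lines through the origin are invariant, so we may take $\HH=\mathbb R$. Necessarily $\gamma(0)=0$. Start from $x(0)=0$ with a speed $v_1>0$ such that $\gamma(v_1)\le1$. Then $\gamma(v(t))\le1$ for all $t$. Hence $\dot E\ge-2E$, and $E$ never vanishes.

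In $[-1,1]$ the velocity keeps its sign, and $\dot v=-\varphi(v)$. If the particle stayed there forever, $v$ would tend to $0$ and the distance covered would be $G(v)=+\infty$, which is absurd. So it leaves the interval through the end towards which it moves.

Outside the interval, $y=|x|-1$ solves $\ddot y+\gamma(v)\dot y+y=0$. Writing $(y,\dot y)=A(\sin\theta,\cos\theta)$, we find $\dot\theta=1+\gamma(v)\sin\theta\cos\theta\ge1/2$. So the particle returns to the interval in finite time, with nonzero speed. Each crossing lasts at least $2/v_1$. Hence $x$ takes both values $\pm1$ at arbitrarily large times.
\end{proof}

Under quadratic drag, trajectories can even be unbounded when $\Phi$ is not coercive. Nevertheless, the values lose at most a logarithmic factor.

\begin{theorem}\label{T:log}
Let $\gamma(v)=rv$ and $\|g(t)\|=O(1/t^2)$. Every trajectory satisfies
\[
\|x(t)\|=O(\ln t),\qquad\Phi(x(t))-\min\Phi=O\Big(\frac{(\ln t)^3}{t^2}\Big).
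\]
\end{theorem}

\begin{proof}
Take $\sigma(t)=c/(1+t)$ and $z\in S$. Here $G_s(u)=r^{-1}(1+\ln(u/s))$ for $u\ge s$. With $a=0$, Proposition \ref{P:key} gives $\max_{[0,T]}\|x-z\|=O(\ln T)$. We may therefore use \eqref{quad} with $R=O(\ln t)$, which yields $M(2t)\le\frac12M(t)+O((\ln t)^3)$. The conclusion follows by iteration.
\end{proof}

The order $\varphi(1/t)$ cannot be improved uniformly in $\Phi$.

\begin{proposition}\label{P:lower}
Let $T>0$ be such that $\varepsilon:=\varphi(1/(2T))\le1/2$. There is a coercive convex function $\Phi$ on $\mathbb R$, with $1$-Lipschitz derivative and $S=\{0\}$, for which the solution of $\mathrm{(CLD)}_{\gamma,0}$ with $x(0)=1$ and $\dot x(0)=0$ satisfies $\Phi(x(T))-\min\Phi\ge\varepsilon/4$.
\end{proposition}

\begin{proof}
Take $\Phi(x)=x^2/2$ for $|x|\le\varepsilon$, and $\Phi(x)=\varepsilon|x|-\varepsilon^2/2$ otherwise. As long as $x\ge\varepsilon$, the speed solves $\dot v=\varepsilon-\varphi(v)$ with $v(0)=0$, so that $v\le1/(2T)$. Hence $x\ge1/2$ on $[0,T]$, and $\Phi(x(T))\ge\varepsilon/2-\varepsilon^2/2\ge\varepsilon/4$.
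\end{proof}

\begin{remark}
A bound $C/t^2$ which is uniform over these functions forces $\gamma(v)=O(v)$ at $0$, and hence $G=+\infty$. So no law $\gamma$ combines such a bound with the convergence of all trajectories, in contrast with the friction $\alpha/t$ for $\alpha>3$. For a model law with $p>3$ and $g=0$, the inequality $\dot E\ge-r(2E)^{p/2}$ shows that $E$ decays no faster than $t^{-2/(p-2)}$ when $E(0)>0$. Thus $p=3$ is the only power for which the energy decays at Nesterov's rate.
\end{remark}

\section{From the dynamic to closed-loop algorithms}\label{S:algo}

We turn to the minimization of $\Theta=\Phi+\Psi$. Now $\Phi:\HH\to\mathbb R\cup\{+\infty\}$ is proper, convex and lower semicontinuous, $\Psi:\HH\to\mathbb R$ is convex with $L$-Lipschitz gradient, and $S=\argmin\Theta$ is not empty. The law $\gamma$ is as before, with values in $[0,1]$. Given $0<\tau\le1/L$ and $x_{-1}=x_0$ in the domain of $\Phi$, consider
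\[
\mathrm{(CLD)}_\gamma\text{-algo}\qquad
\begin{cases}
y_k=x_k+\big(1-\gamma(\|x_k-x_{k-1}\|)\big)(x_k-x_{k-1}),\\[1mm]
x_{k+1}=\prox_{\tau\Phi}\big(y_k-\tau\nabla\Psi(y_k)\big).
\end{cases}
\]
This is FISTA \cite{BT,CD}, except that the momentum is read from the length of the last step. The same map sends $(x_{k-1},x_k)$ to $(x_k,x_{k+1})$ at every iteration. The law $\gamma(v)=rv^{p-2}/(1+rv^{p-2})$ gives the momentum $1/(1+r\|x_k-x_{k-1}\|^{p-2})$.

\begin{theorem}\label{T:algo1}
Let the momentum be $1/(1+r\|x_k-x_{k-1}\|)$, with $r>0$.

\emph{a)} If $R=\sup_k\dist(x_k,S)$ is finite then, with an absolute constant $C$,
\[
\Theta(x_k)-\min\Theta\le C\,\frac{(1+rR)^3}{\tau r^2k^2}\qquad\text{for all }k\ge1 .
\]
The iterates stay in $\{\Theta\le\Theta(x_0)\}$, so this applies whenever that set is bounded.

\emph{b)} In all cases, $\Theta(x_k)-\min\Theta=O((\ln k)^3/k^2)$.
\end{theorem}

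In particular, if $\tau=1/L$ and $1/r$ is an upper bound $R_0$ for $R$, we recover the optimal order $LR_0^2/k^2$.

\begin{theorem}\label{T:algo2}
If $G(1)<+\infty$, then $(x_k)$ converges weakly to a minimizer of $\Theta$. If moreover $\mathrm{(H)}$ holds, then $\Theta(x_k)-\min\Theta=o(\varphi(1/k))$. In particular, the momentum $1/(1+r\|x_k-x_{k-1}\|^{p-2})$ with $2<p<3$ gives weak convergence and the rate $o(k^{1-p})$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{T:algo1} and \ref{T:algo2}]
Set
\[
v_k=\|x_k-x_{k-1}\|,\qquad\beta_k=1-\gamma(v_k),\qquad E_k=\tau(\Theta(x_k)-\min\Theta)+\tfrac12v_k^2 .
\]
Let $Z$ be $S$ or a point of $S$, and put $h_k=\frac12\dist(x_k,Z)^2$ and $w_k=h_k-h_{k-1}$. If $R$ bounds the distances from $x_k$ and $x_{k-1}$ to $Z$, then $|w_k|\le Rv_k$.

\textbf{Step 1. Energy and anchor estimates.} The forward-backward inequality \cite[Lemma 2.3]{BT} can be written as follows: for all $\xi\in\HH$,
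\begin{equation}\label{FB}
\tau\Theta(x_{k+1})+\tfrac12\|x_{k+1}-\xi\|^2\le\tau\Theta(\xi)+\tfrac12\|y_k-\xi\|^2 .
\end{equation}
With $\xi=x_k$, and since $\beta_k^2\le\beta_k$, it gives
\begin{equation}\label{D1}
E_{k+1}+\tfrac12\gamma(v_k)v_k^2\le E_k .
\end{equation}
In particular $\Theta(x_k)\le\Theta(x_0)$. Next, take for $\xi$ the projection of $x_k$ onto $Z$. Then
\[
\tfrac12\|y_k-\xi\|^2=(1+\beta_k)h_k-\tfrac{\beta_k}2\|x_{k-1}-\xi\|^2+\tfrac12\beta_k(1+\beta_k)v_k^2\le h_k+\beta_kw_k+v_k^2 .
\]
Hence \eqref{FB} gives
\begin{equation}\label{D2}
w_{k+1}-w_k+\gamma(v_k)w_k+E_{k+1}\le v_k^2+\tfrac12v_{k+1}^2 .
\end{equation}

Suppose that $\dist(x_j,Z)\le R$ for $k-1\le j\le2k$, and sum \eqref{D2} over the indices $k,\dots,2k-1$. By \eqref{D1}, $\sum_{j\ge k}\gamma(v_j)v_j^2\le2E_k$, and $v_j\le\sqrt{2E_k}$ for $j\ge k$. So the three bounds in the proof of Lemma \ref{L:double} apply with sums in place of integrals. For every $\zeta>0$ we obtain
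\begin{equation}\label{D3}
E_{2k}\le\frac1k\Big(\frac{4R}\zeta+\frac3{\gamma(\zeta)}\Big)E_k+\gamma(\zeta)\min\Big\{R\zeta,\frac1k\sum_{j=k}^{2k-1}|w_j|\Big\}+\frac32\zeta^2+\frac{R\zeta}k .
\end{equation}

\textbf{Step 2. The distance to a minimizer.} Let $Z=\{z\}$. Fix integers $0\le a<n$ and a number $\sigma>0$, and put
\[
\bar v=\sqrt{2E_a}+2\sigma,\qquad\Lambda=G_\sigma(\bar v)+(n-a)\sigma .
\]
Suppose that $R\ge2\Lambda$ and that $\|x_k-z\|\le R$ for $a-1\le k\le n$. We claim that
\begin{equation}\label{D4}
\sum_{k=a}^nw_k^+\le19R\Lambda .
\end{equation}

For $k\ge a$, define $s_k$ by $\varphi(s_k)=E_k/(2R)+\varphi(\sigma)$. This sequence is nonincreasing. The computation that led to \eqref{sprop} gives $\sigma\le s_k\le\bar v$ and $\frac32s_k^2\le R\varphi(s_k)$. Set
\[
u_k=\frac{w_k}R,\qquad D_k=\varphi(s_k)-\varphi(s_{k+1}),\qquad q_k=\int_{s_{k+1}}^{s_k}q .
\]
Then $\gamma(v_k)v_k^2\le4RD_k$ by \eqref{D1}, and $E_{k+1}=2R(\varphi(s_k)-D_k-\varphi(\sigma))$. In \eqref{D2}, bound $v_k^2$ and $v_{k+1}^2$ by \eqref{split} with $\zeta=s_k$. Using $\gamma\le1$, we find
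\[
u_{k+1}\le(1-\gamma(v_k))u_k-\varphi(s_k)+f_k,\qquad f_k:=\frac{6D_k+2D_{k+1}}{\gamma(s_k)}+2\varphi(\sigma).
\]
For $a\le k<n$, Lemma \ref{L:G} iii) when $u_k\ge0$, and the bound $\gamma\le1$ when $u_k<0$, show that
\[
u_{k+1}^+\le\big(1-\gamma(u_k^+\vee s_k)\big)u_k^++f_k .
\]
By concavity of $G_{s_k}$, it follows that
\[
G_{s_k}(u_{k+1}^+)\le G_{s_k}(u_k^+)-u_k^++\frac{f_k}{\gamma(s_k)} .
\]
Since $D_j\le\gamma(s_k)^2q_j$ for $j\ge k$, we have $f_k/\gamma(s_k)\le6q_k+2q_{k+1}+2\sigma$. By Lemma \ref{L:G} i), replacing $s_k$ by $s_{k+1}$ on the left-hand side costs at most $q_k$. Thus
\[
G_{s_{k+1}}(u_{k+1}^+)+u_k^+\le G_{s_k}(u_k^+)+7q_k+2q_{k+1}+2\sigma .
\]
Sum over $a\le k<n$. We have $\sum_{k\ge a}q_k\le2G_\sigma(\bar v)$ and $G_{s_a}(u_a^+)\le G_\sigma(\bar v)$. Also $u_n^+\le G_{s_n}(u_n^+)$, because $\gamma\le1$. This proves \eqref{D4}. As in Step 4 of Proposition \ref{P:key}, we deduce that in all cases
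\begin{equation}\label{D5}
\max_{a-1\le k\le n}\|x_k-z\|\le\|x_{a-1}-z\|+38\Lambda .
\end{equation}

\textbf{Step 3. Proof of Theorem \ref{T:algo1}.} Here $1/\gamma(\zeta)=1+1/(r\zeta)$ and $\gamma(\zeta)\le r\zeta$. Apply \eqref{D3} with $\zeta=(64R+48/r)/k$. The coefficient of $E_k$ equals $\frac1{16}+\frac3k$, which is at most $\frac18$ for $k\ge48$. So $M_k=k^2E_k$ satisfies, with an absolute constant $C'$,
\begin{equation}\label{D6}
M_{2k}\le\tfrac12M_k+C'r^{-2}(1+rR)^3\qquad(k\ge48).
\end{equation}
For a), take $Z=S$. Inequality \eqref{FB} with $k=0$, and with $\xi$ the projection of $x_0$ onto $S$, gives $E_1\le3R^2\le3r^{-2}(1+rR)^3$. Iterate \eqref{D6} along $k=2^6,2^7,\dots$, and use the monotonicity of $E_k$ for the other indices. This proves a).

For b), take $Z=\{z\}$, $a=0$ and $\sigma=1/n$ in \eqref{D5}. Then $\Lambda=O(\ln n)$. So \eqref{D6} holds with $R=O(\ln k)$, and the same iteration proves b).

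\textbf{Step 4. Proof of Theorem \ref{T:algo2}.} Letting $\sigma\to0$ in \eqref{D5}, we get
\[
\sup_{k\ge a}\|x_k-z\|\le\|x_{a-1}-z\|+38\,G\big(\sqrt{2E_a}\big)\qquad(z\in S,\ a\ge0).
\]
So $(x_k)$ is bounded. In \eqref{D3}, let $k\to+\infty$ and then $\zeta\to0$: this gives $E_k\to0$. The last display now shows that $\|x_k-z\|$ converges for each $z\in S$. Since $\Theta$ is weakly lower semicontinuous, Opial's lemma gives the weak convergence.

Finally, use \eqref{D4} with $a=0$, with $R$ large and fixed, and with $\sigma\to0$. It yields $\sum w_k^+<+\infty$, and hence $\sum|w_k|<+\infty$. Under (H), take $\zeta=K/k$ in \eqref{D3}, with $K$ as in the proof of Theorem \ref{T:rate}. The first two estimates in the proof of Theorem \ref{T:conv} c) show that $N_k=E_k/\varphi(1/k)$ satisfies $N_{2k}\le\frac12N_k+o(1)$. So $N_k\to0$ along the powers of $2$. By monotonicity of $E_k$ and \eqref{Hcons}, the whole sequence tends to $0$.
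\end{proof}

\begin{remark}
We do not know whether some logarithmic loss is necessary in Theorems \ref{T:log} and \ref{T:algo1} b), when the distance to $S$ is unbounded. The convergence proofs use the fact that the friction force is parallel to the velocity, and they do not cover anisotropic nonlinear damping.
\end{remark}

\end{document}
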